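\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\O{{\mathcal O}}
\def\C{{\mathcal C}}
\def\fM{{\mathfrak M}}
\def\fN{{\mathfrak N}}
\def\fS{{\mathfrak S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Set}[thm]{Setting}
\newtheorem{Not}[thm]{Notation}

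\begin{document}

\title[Simple abelian surfaces with $\sha$ of any order modulo squares]{Simple abelian surfaces over totally real fields with Tate-Shafarevich group of any order modulo squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group and $K$ a totally real field. We construct a simple abelian surface over a totally real extension of $K$ whose Tate-Shafarevich group is finite and contains $G$ with square index. Its Weil restriction to $K$ is also simple. Hence Stein's conjecture on non-square orders holds for simple abelian varieties over every totally real field. Our surfaces have imaginary multiplication. For a simple abelian variety $A/\QQ$ of rank zero with real multiplication we show, in contrast, that a finite $\sha(A/\QQ)$ has order $\#A(\QQ)\cdot\#A^\vee(\QQ)$ modulo squares, away from an explicit set of primes depending only on the dimension.
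\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, and suppose that its Tate-Shafarevich group $\sha(A/K)$ is finite. The order of this group is a square for elliptic curves \cite{Cassels}. It is a square or twice a square for principally polarised varieties \cite{Flach}, and both cases occur \cite{PS}. Without a principal polarisation odd primes can enter the non-square part. Stein \cite{Stein} found the first examples, and conjectured that every square-free number is the non-square part of $\#\sha(A/\QQ)$ for some $A$. Keil \cite{Keil} realised $1,2,3,5,6,7,10,13$ with non-simple abelian surfaces over $\QQ$, and raised the following problem.

\begin{que}[Keil]\label{que:keil}
Fix a number field and a dimension. Which non-square parts occur for finite Tate-Shafarevich groups, and are there only finitely many?
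\end{que}

Konstantinou \cite{Kon} proved Stein's conjecture. He treats one prime at a time and then takes a product, so his varieties are not simple. For a prime $p\geq 11$ he starts from a twist of $E^{p-1}$ over an abelian number field, with $E$ an elliptic curve, and the resulting variety is defined over $\QQ$ by Weil restriction. Large subgroups of $\sha$ have been constructed for elliptic curves over varying fields \cite{Matsuno} and for geometrically simple varieties over $\QQ$ \cite{SW,FS}, but these constructions do not prescribe the order modulo squares.

Our main theorem prescribes a subgroup and the order modulo squares together. It does so in dimension two, and finiteness is part of the conclusion.

\begin{thm}\label{thm:main}
Let $K$ be a totally real number field and $G$ a finite abelian group. There are a finite totally real extension $L/K$ and an abelian surface $B/L$ such that

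(i) $B(L)$ and $\sha(B/L)$ are finite,

(ii) $\sha(B/L)$ has a subgroup isomorphic to $G$ whose index is a square,

(iii) $B$ is simple over $L$, and $\Res_{L/K}B$ is simple over $K$.
\end{thm}

Thus the list in Question \ref{que:keil} contains every square-free number already for simple surfaces, once the field may vary. Weil restriction preserves $\sha$, so we also obtain a strong form of Stein's conjecture.

\begin{cor}
Let $K$ be a totally real field, for instance $\QQ$. For every square-free $n\geq 1$ there is a simple abelian variety $A/K$ whose Tate-Shafarevich group is finite of order $n\cdot\square$.
\end{cor}

The endomorphism algebra of $B$ is an imaginary quadratic field. For real multiplication the answer is quite different. Our second theorem assumes nothing about polarisations, and allows the endomorphism ring to be any order.

\begin{thm}\label{thm:rm}
Let $A/\QQ$ be an abelian variety of dimension $g$ such that $\End_\QQ(A)\otimes\QQ$ is a totally real field of degree $g$. Assume that $A(\QQ)$ and $\sha(A/\QQ)$ are finite. Let $p$ be an odd prime, and assume that $p-1\nmid 2g$ or that $A$ is semistable. Then
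$$\ord_p\#\sha(A/\QQ)\equiv\ord_p\bigl(\#A(\QQ)\cdot\#A^\vee(\QQ)\bigr)\pmod 2.$$
\end{thm}

By \cite{KL} this applies to every variety isogenous to a simple factor of $J_0(N)$ with $L(A,1)\neq0$. It does not extend to non-simple varieties, as Keil's example with non-square part $13$ shows. It gives the following case of Question \ref{que:keil}, without any bound on isogenies.

\begin{cor}\label{cor:rm}
Let $A$ be as in Theorem \ref{thm:rm}, with potentially good reduction at a prime $q$. Then every prime dividing the non-square part of $\#\sha(A/\QQ)$ is at most $(1+\sqrt q)^{2g}$.
\end{cor}

We do not settle Question \ref{que:keil} in general. In Theorem \ref{thm:main} the field $L$ depends on $G$, we give no bound for its degree, and $B$ is not geometrically simple. Proposition \ref{pro:hard} indicates why the question is hard: finiteness of the list over $\QQ$ would give a large part of an analogue of Mazur's isogeny theorem for varieties with real multiplication.

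The paper is arranged as follows. Section \ref{sec:tools} collects what we need about the Cassels-Tate equation and about twists of rank zero. Section \ref{sec:surfaces} proves Theorem \ref{thm:main}. As in \cite{Keil}, we divide a principally polarised surface by cyclic subgroups of order prime to none of the primes in question, but our surface is the Weil restriction of a $\QQ$-curve. Its $L$-function is a product of two factors which are not self-dual. Hence no root number restricts its quadratic twists, and we can change the signs of a twist at the real places freely. Each such change alters the parity of the local quotient at all primes dividing $\#G$ at once. Section \ref{sec:rm} proves Theorem \ref{thm:rm} and ends with an appendix containing Proposition \ref{pro:hard}.

\begin{Not}
We write $\Gal_K$ for the absolute Galois group of $K$, $X^\vee$ for the dual of an abelian variety $X$, and $T_pX\subset V_pX$ for its Tate modules. The twists of $X$ and of an isogeny $\alpha$ by a character $\chi$ are $X^\chi$ and $\alpha^\chi$. Isogenies and endomorphisms are defined over the base field, and ``simple'' refers to that field. The symbol $\square$ stands for the square of an integer. Central values of automorphic $L$-functions are taken at $s=1/2$.
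\end{Not}

\section{Changing the order of Tate-Shafarevich groups by isogenies and twists}\label{sec:tools}

Throughout this section $K$ is a number field and $p$ is a prime.

\subsection{The Cassels-Tate equation in rank zero}

For an isogeny $\alpha:X\to Y$ over $K$ and a place $v$, let $\alpha_v$ be the map on $K_v$-points. Put
$$z_v(\alpha)=\ord_p\frac{\#\coker\alpha_v}{\#\ker\alpha_v},\qquad z(\alpha)=\sum_v z_v(\alpha).$$
So $z(\alpha)$ is the exponent of $p$ in what \cite{Keil} calls the local quotient. It is additive under composition, and vanishes if $p\nmid\deg\alpha$. If $X(K)$ and $\sha(X/K)$ are finite, put
$$s(X)=\ord_p\#\sha(X/K),\qquad t(X)=\ord_p\bigl(\#X(K)\cdot\#X^\vee(K)\bigr).$$
The same groups are then finite for $Y$, and the theorem of Cassels and Tate (see the proof of \cite[Theorem I.7.3]{Milne}) reads
\begin{equation}\label{equ:CT}
s(X)-s(Y)=t(X)-t(Y)+z(\alpha).
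\end{equation}
The finite groups $\sha(X/K)$ and $\sha(X^\vee/K)$ are dual to each other, hence isomorphic. In particular \eqref{equ:CT} gives $z(\alpha^\vee)=-z(\alpha)$.

\subsection{The local quotient away from $p$}

\begin{lem}\label{lem:finite}
Let $v\nmid p$ be a finite place. Then
$$z_v(\alpha)=\ord_p\#Y(K_v)[p^\infty]-\ord_p\#X(K_v)[p^\infty].$$
This is zero if the inertia group $I_v$ acts on $V_pX$ through a finite group of order prime to $p$.
\end{lem}

\begin{proof}
The group $X(K_v)$ is the product of $X(K_v)[p^\infty]$ and a uniquely $p$-divisible group, which gives the formula. Put $T=T_pX$ and $V=V_pX$. Under the last assumption $(V/T)^{I_v}=V^{I_v}/T^{I_v}$. So the order of $X(K_v)[p^\infty]$ is the $p$-part of $\det(\mathrm{Frob}_v-1\mid V^{I_v})$, which is the same for $X$ and $Y$.
\end{proof}

\begin{lem}\label{lem:real}
Let $v$ be a real place, let $\alpha:X\to Y$ have degree $p$, and let $\chi$ be a quadratic character which is non-trivial at $v$. If $p=2$, assume that complex conjugation acts trivially on $X[2]$ and $Y[2]$. Then
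$$z_v(\alpha^\chi)-z_v(\alpha)=\pm1.$$
\end{lem}

\begin{proof}
The lattices $T_pX$ and $T_pY$ are the direct sums of their eigenlattices for complex conjugation. For $p=2$ this follows from the assumption. Accordingly $X[p^\infty]=D^+\oplus D^-$ with divisible groups $D^\pm$, and $M=\ker\alpha$ lies in exactly one of them. Twisting interchanges the two cases, so it is enough to show that $z_v(\alpha)=-1$ if $M\subset D^+$ and $z_v(\alpha)=0$ if $M\subset D^-$.

For odd $p$ this is clear, since $\alpha_v$ is surjective. For $p=2$ the kernel of $\alpha_v$ has order $2$, and $\coker\alpha_v$ is the kernel of $H^1(\RR,M)\to H^1(\RR,X[2^\infty])$. This map is injective if $M\subset D^+$. It is zero if $M\subset D^-$, because $H^1(\RR,D^-)=0$.
\end{proof}

\subsection{Cyclic isogenies and large subgroups}

Equation \eqref{equ:CT} concerns only orders. The next lemma produces elements of large order. It is a rough form of the core rank theorem of Mazur and Rubin \cite[Chapter 4]{MR}, and is valid also for $p=2$.

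\begin{lem}\label{lem:cyclic}
Let $X_0\to X_1\to\dots\to X_k$, with $k\geq3$, be isogenies of degree $p$ between abelian surfaces of rank zero over $K$, and let $\alpha$ be the last one. Assume that the kernel $W$ of the composite is cyclic, and that every subquotient of $W$ and of its Cartier dual has at most two $K$-rational points. If $z(\alpha)\geq r+7$ for some $r\geq 0$, then $\sha(X_0/K)$ contains $(\ZZ/p^k\ZZ)^r$.
\end{lem}

\begin{proof}
For $j=k-1,k$ let $\beta_j:X_0\to X_j$ be the composite, $W_j=\ker\beta_j$ and $W_j^*=\ker\beta_j^\vee$. Let $S_j\subset H^1(K,W_j)$ and $S_j^*\subset H^1(K,W_j^*)$ be the Selmer groups of $\beta_j$ and $\beta_j^\vee$. They consist of the classes which become trivial in $H^1(K_v,X_0)$, respectively in $H^1(K_v,X_j^\vee)$, for all $v$. The Greenberg-Wiles formula \cite[Theorem 2.19]{DDT} says that
$$\frac{\#S_j}{\#S_j^*}=p^{z(\beta_j)}\,\frac{\#W_j(K)}{\#W_j^*(K)}.$$

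Let $\gamma:X_{k-1}^\vee\to X_k^\vee$ be the isogeny with $\alpha^\vee\gamma=p$. It maps $W_{k-1}^*$ into $W_k^*$. This map is injective, because both groups are cyclic, $\alpha^\vee:W_k^*\to W_{k-1}^*$ has a kernel of order $p$, and $k\geq3$. The induced map $S_{k-1}^*\to S_k^*$ therefore has a kernel of order at most $2$. Dividing the two formulas gives
$$\#S_k\geq\tfrac14\,p^{z(\alpha)}\,\#S_{k-1}.$$

Multiplication by $p^{k-1}$ on $W_k$ factors as $W_k\to W_k/W_{k-1}\cong W_k[p]\to W_k$. The last arrow induces a map on $H^1$ with kernel of order at most $2$. Hence a subgroup of index at most $2$ in $S_k[p^{k-1}]$ dies in $H^1(K,W_k/W_{k-1})$, and so comes from $S_{k-1}$. It follows that
$$\#\bigl(p^{k-1}S_k\bigr)\geq\tfrac18\,p^{z(\alpha)}\geq p^{r+4}.$$
As $p^k$ kills $S_k$, this group contains $(\ZZ/p^k\ZZ)^{r+4}$. Finally, the kernel of $S_k\to\sha(X_0/K)$ is a quotient of the finite group $X_k(K)$, and so has at most four generators.
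\end{proof}

\subsection{Twists with finite Tate-Shafarevich group}

We quote the following two results.

\begin{thm}[{Friedberg, Hoffstein \cite[Theorem A]{FH}}]\label{thm:FH}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over a number field, not isomorphic to its contragredient. Let $S$ be a finite set of places and $\chi_0$ a quadratic character. Then there are infinitely many quadratic characters $\chi$ with $\chi_v=\chi_{0,v}$ for all $v\in S$ and $L(\pi\otimes\chi,1/2)\neq0$.
\end{thm}

\begin{thm}[{Zhang \cite[Theorem A]{Zhang}}]\label{thm:zhang}
Let $E$ be a modular elliptic curve over a totally real field, with multiplicative reduction at some place. If $L(E,1)\neq0$, then the Mordell-Weil group and the Tate-Shafarevich group of $E$ are finite.
\end{thm}

\section{Constructing simple abelian surfaces from $\QQ$-curves with a rational $N$-torsion point}\label{sec:surfaces}

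In this section we prove Theorem \ref{thm:main}. We first construct a surface $A$ with long chains of isogenies. We then choose a quadratic twist for which every step of every chain has an odd local quotient. The surface $B$ is obtained by picking one member from each chain.

\begin{Set}\label{set:data}
Let $K$ be totally real and let $n$ be the product of the primes dividing $\#G$. Choose $k\geq3$ and $r\geq0$ such that $G$ embeds in $(\ZZ/n^k\ZZ)^r$. Put
$$m=2k+3,\qquad N=4n^m.$$
Fix a prime $d\equiv-1\pmod{2N}$, and a positive integer $D$ which is not a square in $K$. For a field $L\supset K$ not containing $\sqrt D$, we write $L'=L(\sqrt D)$, and denote by $\sigma$ and $\varepsilon$ the non-trivial automorphism and the quadratic character of $L'/L$.
\end{Set}

\subsection{The $\QQ$-curve and its Weil restriction}

\begin{pro}\label{pro:curve}
There are a finite totally real extension $L_0/K$ with $\sqrt D\notin L_0$, an elliptic curve $E/L_0'$ with multiplicative reduction at some place, a point $P\in E(L_0')$ of order $N$, and an isogeny $\mu:E\to E^\sigma$ of degree $d$ over $L_0'$, such that
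$$\mu(P)=P^\sigma\qquad\text{and}\qquad\mu^\sigma\mu=-d.$$
\end{pro}

\begin{proof}
Let $\mathcal Y/K$ be the fine moduli space of triples $(E,C,P)$, where $C$ is a subgroup of order $d$ and $P$ is a point of order $N$. It is a smooth geometrically connected curve. Put
$$w(E,C,P)=(E/C,\ E[d]/C,\ P\bmod C).$$
Then $w^2(E,C,P)\cong(E,C,dP)=(E,C,-P)\cong(E,C,P)$, so $w$ is an involution. Let $\mathcal Y'$ be the twist of $\mathcal Y$ by $w$ and $K'/K$. Its $L$-points are the $y\in\mathcal Y(L')$ with $y^\sigma=w(y)$.

Let $v$ be a real place of $K$, or one fixed finite place $v_0$ which splits in $K'$. Then $\mathcal Y'(K_v)=\mathcal Y(K_v)$. This set is non-empty: take the Tate curve with parameter $q^N$, where $0<|q|_v<1$, together with the $d$-th roots of unity and the point $q$. At $v_0$ we restrict to the non-empty open subset where the curve has split multiplicative reduction.

We now use the theorem of Moret-Bailly \cite{MB}, in the form of \cite[Proposition 2.1]{HSBT}. It gives a finite extension $L_0/K$, linearly disjoint from $K'$ and totally split at these places, and a point of $\mathcal Y'(L_0)$ lying in the chosen open sets. The field $L_0$ is totally real.

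The point is a triple $(E,C,P)$ over $L_0'$, and $E$ has multiplicative reduction above $v_0$. The equation $y^\sigma=w(y)$ provides an isogeny $\mu$ with kernel $C$, with $\mu(E[d])=C^\sigma$ and with $\mu(P)=P^\sigma$. So $\mu^\sigma\mu$ has kernel $E[d]$. Since $E$ has no complex multiplication, $\mu^\sigma\mu=\pm d$. This endomorphism fixes $P$, whereas $dP=-P$, so the sign is negative.
\end{proof}

These properties persist if $L_0$ is replaced by a finite totally real extension $L$ not containing $\sqrt D$. Put
$$A=\Res_{L'/L}E.$$
Over $L'$ we have $A=E\times E^\sigma$, and an element $\tau\in\Gal_L$ outside $\Gal_{L'}$ acts by $(x,y)\mapsto(\tau y,\tau x)$. The endomorphism $\theta(x,y)=(\mu^\sigma y,\mu x)$ commutes with this action and satisfies $\theta^2=-d$. So $A$ has multiplication by $\QQ(\sqrt{-d})$. This is Ribet's construction \cite[\S7]{Ribet}.

Let $p$ be any prime and $\rho\in\overline\QQ_p$ a square root of $-d$. The $\rho$-eigenspace of $\theta$ on $V_pA\otimes\QQ_p(\rho)$ is
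$$V_\rho=\{(x,\rho^{-1}\mu x)\}.$$
We identify it with $V_pE\otimes\QQ_p(\rho)$ by the first projection. Then $\Gal_{L'}$ acts in the usual way, and $\tau\notin\Gal_{L'}$ acts by
\begin{equation}\label{equ:action}
x\longmapsto\rho^{-1}\mu^\sigma(\tau x).
\end{equation}
The isogeny $\mu^\sigma$ multiplies the Weil pairing by $d$, and $d/\rho^2=-1$. Writing $\chi_{\rm cyc}$ for the cyclotomic character, we get
\begin{equation}\label{equ:det}
\det V_\rho=\varepsilon\chi_{\rm cyc},\qquad V_{-\rho}\cong V_\rho\otimes\varepsilon.
\end{equation}
As $E$ has no complex multiplication, $V_\rho$ is absolutely irreducible on every open subgroup of $\Gal_L$. In particular $V_\rho\not\cong V_{-\rho}$.

\begin{lem}\label{lem:twist}
After enlarging $L_0$, the following holds. Let $L/L_0$ be a totally real multiquadratic extension with $\sqrt D\notin L$. Let $S$ be a finite set of places of $L$ containing the places of bad reduction of $A$, and let $\chi_0$ be a quadratic character which is locally trivial at the places of bad reduction. Then there is a quadratic character $\chi$, with $\chi_v=\chi_{0,v}$ for all $v\in S$, such that $A^\chi(L)$ and $\sha(A^\chi/L)$ are finite. Moreover $\#\sha(A^\chi/L)=\square$.
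\end{lem}

\begin{proof}
The $V_\rho$ form an irreducible compatible system of rank two with distinct Hodge-Tate weights. It is totally odd by \eqref{equ:det}, because $D>0$. By the potential automorphy theorem \cite[Theorem 5.4.1]{BLGGT}, such a system becomes automorphic over a finite totally real extension, which can be chosen linearly disjoint from $L_0'$. Replace $L_0$ by this extension. By quadratic base change, the system is attached over $L$ to a cuspidal representation $\pi$ of parallel weight two.

By \eqref{equ:det} the central character of $\pi$ is $\varepsilon$, so $\pi^\vee\cong\pi\otimes\varepsilon\not\cong\pi$. Theorem \ref{thm:FH} gives a character $\chi$ with the required local components and $L(\pi\otimes\chi,1/2)\neq0$. The curve $E^\chi/L'$ is modular, being attached to the base change of $\pi\otimes\chi$, and
$$L(E^\chi/L',1)=L(\pi\otimes\chi,1/2)\,L(\pi^\vee\otimes\chi,1/2).$$
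The second factor is non-zero by the functional equation. The curve $E^\chi$ still has a place of multiplicative reduction, so Theorem \ref{thm:zhang} applies. We conclude because $A^\chi(L)=E^\chi(L')$ and $\sha(A^\chi/L)=\sha(E^\chi/L')$, and the order of the latter is a square by \cite{Cassels}.
\end{proof}

From now on $L_0$ is fixed as in Lemma \ref{lem:twist}.

\subsection{The chains of isogenies}

Let $p\mid n$. Since $-d\equiv1\pmod{2N}$, there is a square root $\rho\in\ZZ_p$ of $-d$ with $\rho\equiv1\pmod{N\ZZ_p}$. By \eqref{equ:action} the lattice $T_0=T_pE$ in $V_\rho$ is stable under $\Gal_{L_0}$, and the $p$-primary part of $P$ is a fixed element of $V_\rho/T_0$. Its order is at least $p^m$. We obtain stable lattices
$$T_0\subset T_1\subset\dots\subset T_m,\qquad T_i/T_0\cong\ZZ/p^i\ZZ\ \text{ with trivial action}.$$

For $1\leq i\leq m-1$ let $X_{p,i}/L_0$ be the abelian surface isogenous to $A$ with
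$$T_pX_{p,i}=T_i\oplus(T_1\otimes\varepsilon)\subset V_\rho\oplus V_{-\rho},$$
and with the same Tate modules as $A$ at all other primes. The inclusions of lattices give isogenies of degree $p$,
$$\alpha_{p,i}:X_{p,i}\to X_{p,i+1}\qquad(1\leq i\leq m-2).$$

\begin{lem}\label{lem:two}
If $2\mid n$, then $\Gal_{L_0}$ acts trivially on $X_{2,i}[2]$ and on $X_{2,i}^\vee[2]$ for $1\leq i\leq m-1$.
\end{lem}

\begin{proof}
The $\FF_2$-plane $T_i/2T_i$ contains the stable lines $T_{i-1}/2T_i$ and $2T_{i+1}/2T_i$. They are distinct because $T_{i+1}/T_{i-1}$ is cyclic. Hence the action on this plane is trivial. The same follows for $T_1\otimes\varepsilon$ modulo $2$, and then for the Cartier dual.
\end{proof}

\subsection{The local quotient}

Changing the local quotient by the sign of a twist is a familiar device, see for instance \cite{BKLS}. The new requirement is to make it odd at several primes simultaneously. For this we first make it even by splitting all bad places, as in \cite[\S2]{Kon}. In statements about $X_{p,i}$ and $\alpha_{p,i}$, the numbers $z$, $s$, $t$ refer to the prime $p$.

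\begin{pro}\label{pro:choice}
There are a totally real extension $L/L_0$ with $\sqrt D\notin L$, a quadratic character $\chi$ of $\Gal_L$, and a prime $\mathfrak q$ of $K$, with the following properties.

(i) $A^\chi(L)$ and $\sha(A^\chi/L)$ are finite, and $\#\sha(A^\chi/L)=\square$.

(ii) The prime $\mathfrak q\nmid2n$ splits completely in the Galois closure of $L/K$. The surface $A$ has good reduction at all places of $L$ above $\mathfrak q$, and $\chi$ is ramified at exactly one of them.

(iii) For all $p\mid n$ and $1\leq i\leq m-2$, the integer $z(\alpha_{p,i}^\chi)$ is odd.

(iv) For all $p\mid n$ we have $|z(\alpha_{p,k+1}^\chi)|\geq r+7$.
\end{pro}

\begin{proof}
Let $S_0$ consist of the infinite places of $L_0$, the places above $2n$, and the places of bad reduction of $A$. Choose a totally real multiquadratic extension $L/L_0$ with $\sqrt D\notin L$, in which all places of $S_0$ split completely. We take its degree $2^a$ so large that $2^{a-1}>(2r+13)n$. Let $S$ be the set of places of $L$ above $S_0$. By Lemma \ref{lem:finite}, places outside $S$ contribute nothing to $z(\alpha_{p,i}/L)$. Hence
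$$z(\alpha_{p,i}/L)=2^a\,z(\alpha_{p,i}/L_0)$$
is even.

Fix a real place $w$ of $L_0$. By Lemmas \ref{lem:real} and \ref{lem:two}, twisting by the non-trivial character of $\Gal_\RR$ changes $z_w(\alpha_{p,i})$ by a sign $\eta_{p,i}=\pm1$. Choose an odd number $b$ with $1\leq b\leq2^a$ such that
$$|z(\alpha_{p,k+1}/L)+\eta_{p,k+1}\,b|\geq r+7\qquad\text{for all }p\mid n.$$
This is possible, since each $p$ excludes at most $2r+13$ values. Let $\Sigma$ be a set of $b$ places of $L$ above $w$. Let $\mathfrak q$ be a prime of $K$ which splits completely in the Galois closure of $L/K$ and lies below no place of $S$. Fix a place $v_1\mid\mathfrak q$ of $L$.

By weak approximation and Lemma \ref{lem:twist} there is a character $\chi$ satisfying (i) which is non-trivial at the places of $\Sigma$, ramified at $v_1$, and locally trivial at all other places in $S$ or above $\mathfrak q$. Then (ii) holds.

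Let $v\notin S$. We claim that $z_v(\alpha_{p,i}^\chi)=0$. This follows from Lemma \ref{lem:finite} unless $p=2$ and $\chi$ is ramified at $v$. In that case an element of inertia acts by $-1$ on the Tate modules. So the $2$-primary torsion of $X_{2,j}^\chi(L_v)$ is killed by $2$, and by Lemma \ref{lem:two} it has order $16$ for every $j$. The claim follows from the formula in Lemma \ref{lem:finite}.

At the places of $S\setminus\Sigma$ the twist changes nothing. Therefore
$$z(\alpha_{p,i}^\chi)=z(\alpha_{p,i}/L)+\eta_{p,i}\,b,$$
which proves (iii) and (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $L$, $\chi$ and $\mathfrak q$ as in Proposition \ref{pro:choice}. Every surface isogenous to $A^\chi$ has finite Mordell-Weil group and finite Tate-Shafarevich group.

\begin{lem}\label{lem:pick}
For each $p\mid n$ there is an index $i(p)$ such that $\sha(X_{p,i(p)}^\chi/L)$ contains $(\ZZ/p^k\ZZ)^r$ and $s(X_{p,i(p)}^\chi)\equiv\ord_p\#G\pmod2$.
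\end{lem}

\begin{proof}
Write $X_i$ for $X_{p,i}^\chi$ and $\alpha_i$ for $\alpha_{p,i}^\chi$. An element of the inertia group at $v_1$ acts by $-1$ on the $p$-primary torsion of $X_i$ and $X_i^\vee$. Hence $t(X_i)=0$ if $p$ is odd, and $t(X_i)=8$ if $p=2$, by Lemma \ref{lem:two}. By \eqref{equ:CT} and Proposition \ref{pro:choice}(iii), the numbers $s(X_i)$ and $s(X_{i+1})$ have opposite parity. So it is enough to find two consecutive $X_i$ for which $\sha$ contains $(\ZZ/p^k\ZZ)^r$.

Every composite of consecutive $\alpha_i$ has cyclic kernel. The same element of inertia shows that each subquotient of this kernel or of its dual has at most two rational points. So Lemma \ref{lem:cyclic} is available.

If $z(\alpha_{k+1})\geq r+7$, apply it to the chains from $X_1$ and from $X_2$ to $X_{k+2}$. Otherwise $z(\alpha_{k+1}^\vee)\geq r+7$ by Proposition \ref{pro:choice}(iv). In that case apply it to the chains from $X_{2k+1}^\vee$ and from $X_{2k+2}^\vee$ to $X_{k+1}^\vee$, and use $\sha(X_i^\vee/L)\cong\sha(X_i/L)$.
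\end{proof}

Let $B/L$ be the surface isogenous to $A^\chi$ with $T_pB=T_pX_{p,i(p)}^\chi$ for $p\mid n$, and $T_pB=T_pA^\chi$ for $p\nmid n$. An isogeny of degree prime to $p$ induces an isomorphism on $\sha[p^\infty]$. By Lemma \ref{lem:pick} and Proposition \ref{pro:choice}(i), the group $\sha(B/L)$ contains $G$, and its order has the same valuation as $\#G$ modulo $2$ at every prime. This proves parts (i) and (ii) of the theorem.

For (iii) take a prime $\ell$ with $\mathfrak q\nmid\ell$ and put $V=V_\ell B\otimes\overline\QQ_\ell$. It is the sum of two non-isomorphic irreducible representations of $\Gal_L$, so $\End_{\Gal_L}(V)$ has dimension two. The rational Tate module of $\Res_{L/K}B$, with scalars extended, is induced from $V$.

Let $I$ be an inertia group above $v_1$. It lies in every conjugate of $\Gal_L$, and it acts on $V$ through the non-trivial character with values $\pm1$. If $\tau\in\Gal_K\setminus\Gal_L$, then $\tau^{-1}I\tau$ is an inertia group above a different place of $L$ over $\mathfrak q$, and so it acts trivially on $V$. By Mackey's formula, the induced representation has the same endomorphisms as $V$.

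Thus the endomorphism algebras of $B$ and of $\Res_{L/K}B$ have dimension at most two. Both contain $\QQ(\sqrt{-d})$, so both are equal to this field. Hence both varieties are simple. \qed

\section{Abelian varieties over the rationals with real multiplication}\label{sec:rm}

In this section we prove Theorem \ref{thm:rm}. The theorem is easy if the maximal order acts on $A$. The main step is to show that the parity of the local quotient depends only on the kernel of an isogeny. An arbitrary isogeny can then be compared with isogenies which respect the maximal order.

Parities of local quotients were computed by Coates, Fukaya, Kato and Sujatha \cite{CFKS} for isogenies of degree $p^g$ with isotropic kernel, in their work on the parity conjecture. We follow them in using integral $p$-adic Hodge theory at the place $p$, but we need arbitrary kernels.

\subsection{Enlarging the coefficients}

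\begin{Set}
Let $A$ and $p$ be as in Theorem \ref{thm:rm}, and put $F=\End_\QQ(A)\otimes\QQ$. Let $f$ be a common multiple of the residue degrees of $F$ at $p$. Choose a totally real field $F_1$ of degree $f$ in which $p$ is inert, and which is totally ramified at some prime unramified in $F$. Such a field exists by weak approximation for the coefficients of a defining polynomial.

Let $R$ be the ring of integers of $F_1$, and put $\kappa=R/pR$. Then $F'=F\otimes F_1$ is a totally real field, and all its primes above $p$ have residue field $\kappa$. Let $\C$ be the class of abelian varieties over $\QQ$ with an action of $R$ which are $R$-linearly isogenous to $A\otimes_\ZZ R$. The field $F'$ acts on them up to isogeny, and its degree equals their dimension.

All isogenies below are $R$-linear. The numbers $s$, $t$ and $z_v$ are then multiples of $f$. We denote their quotients by $f$ by $\bar s$, $\bar t$ and $\bar z_v$. They are computed from lengths of modules over $R\otimes\ZZ_p$.
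\end{Set}

\begin{lem}\label{lem:maximal}
If the maximal order $\O'$ of $F'$ acts on $X\in\C$, then $\bar s(X)$ and $\bar t(X)$ are even.
\end{lem}

\begin{proof}
The Rosati involution of a polarisation of $A$ is trivial on $F$. Tensoring this polarisation with the trace form of $R$, we see that $X$ has an $\O'$-linear polarisation $\lambda$. Its Weil pairing on $V_pX$ is the trace of an alternating $F'\otimes\QQ_p$-bilinear form.

The module $T_pX$ is free of rank two over $\O'\otimes\ZZ_p$. So its dual lattice is $\mathfrak a\,T_pX$ for a fractional ideal $\mathfrak a$. After multiplying $\lambda$ by a suitable totally positive element of $F'$, we may therefore assume that $p\nmid\deg\lambda$. This shows that $\bar t(X)$ is even.

By \cite{Flach}, $\lambda$ induces a perfect antisymmetric pairing on $\sha(X/\QQ)[p^\infty]$, for which $R$ is self-adjoint. Since $p$ is odd, every cyclic submodule is isotropic. Over the discrete valuation ring $R\otimes\ZZ_p$ this forces the length to be even.
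\end{proof}

\subsection{The local quotient}

The field $F'$ acts on the rational character group of the toric part of a semistable reduction. So at each prime $q$ the varieties in $\C$ have either potentially good or potentially totally toric reduction.

In the first case inertia acts on $V_\ell A$, for $\ell\neq q$, through a finite group $\Phi_q$ independent of $\ell$. The elements of $\Phi_q$ act as automorphisms of the special fibre \cite{ST}. As $F\otimes\QQ_\ell$-linear maps they have determinant one and trace in $F$. It follows that all eigenvalues of an element of order $e$ are primitive $e$-th roots of unity, and that $F$ contains a conjugate of $2\cos(2\pi/e)$. An element of order $p$ would thus force $p-1\mid2g$. Under either hypothesis of Theorem \ref{thm:rm} we conclude that
\begin{equation}\label{equ:tame}
p\nmid\#\Phi_q\quad\text{for all primes $q$ of potentially good reduction.}
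\end{equation}

\begin{pro}\label{pro:key}
Let $\alpha:X\to Y$ be an isogeny in $\C$ whose kernel $M$ is killed by $p$, and let $v$ be a place of $\QQ$. Then the parity of $\bar z_v(\alpha)$ depends only on the isomorphism class of the $\kappa[\Gal_{\QQ_v}]$-module $M$.
\end{pro}

\begin{proof}
Put $h=\dim_\kappa M$. At the real place $\bar z_v(\alpha)=-\dim_\kappa M(\RR)$. At a prime $q\neq p$ of potentially good reduction $\bar z_q(\alpha)=0$, by Lemma \ref{lem:finite} and \eqref{equ:tame}. The case of potentially good reduction at $p$ is Lemma \ref{lem:kisin} below.

Suppose that the reduction at $q$ is potentially totally toric, where $q=p$ is allowed. Write $X=\TT_X/\Lambda_X$ and $Y=\TT_Y/\Lambda_Y$ for the uniformisations over $\QQ_q$ \cite{Raynaud}. The cocharacter groups of the tori and the lattices $\Lambda$ are rationally of dimension one over $F'$. So Galois acts on them through a character $\eta$ with values $\pm1$, the same for all of them. Let $\delta=1$ if $\eta$ is trivial, and $\delta=0$ otherwise. There is an exact sequence
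$$0\to\ker(\TT_X\to\TT_Y)\to M\to\coker(\Lambda_X\to\Lambda_Y)\to0.$$
Let $h_1$ be the $\kappa$-dimension of its first term.

Up to finite $2$-groups, $X(\QQ_q)$ is the quotient of $\TT_X(\QQ_q)$ by the invariants of $\Lambda_X$. Further, $\TT_X(\QQ_q)$ is the tensor product of the cocharacter lattice with a group $U$. Here $U=\QQ_q^*$ if $\delta=1$, and $U$ is the norm one group of the quadratic field cut out by $\eta$ if $\delta=0$. The ratio $\#(U/U^p)/\#U[p]$ equals $p^\delta$ for $q\neq p$, and $p^{\delta+1}$ for $q=p$. Hence
$$\bar z_q(\alpha)=\begin{cases}\delta h_1-\delta(h-h_1),&q\neq p,\\(\delta+1)h_1-\delta(h-h_1),&q=p.\end{cases}$$
Modulo $2$ this is $\delta h$, respectively $\delta h+h_1$. For $q=p$ the characters $\eta\chi_{\rm cyc}$ and $\eta$ are distinct modulo $p$, and $h_1$ is the multiplicity of the former in $M$. So the parity is determined by $M$ in both cases.
\end{proof}

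\begin{lem}\label{lem:kisin}
Proposition \ref{pro:key} holds for $v=p$ if $A$ has potentially good reduction at $p$.
\end{lem}

\begin{proof}
By \eqref{equ:tame} the group $\Phi_p$ is tame, hence cyclic of some order $e$ prime to $p$. A generator is conjugate to its $p$-th power under Frobenius. Comparing traces gives $p\equiv\pm1\pmod e$.

Let $H$ be generated over $\QQ_p$ by the $e$-th roots of unity and an element $\varpi$ with $\varpi^e=p$. Then $\Gamma=\Gal(H/\QQ_p)$ has order $e$ or $2e$, which is prime to $p$. Over $H$ the varieties $X$ and $Y$ have good reduction. We write $\Lie_X$ and $\omega_X$ for the tangent and cotangent modules of the abelian scheme over $\O_H$, and similarly for $Y$.

\emph{Step 1: reduction to differentials.} Filter $X(H)$ by the kernels of reduction modulo $\varpi^j$. For $j\geq1$ the graded pieces are $\varpi^j\Lie_X/\varpi^{j+1}\Lie_X$. For large $j$ the logarithm identifies the $j$-th kernel with $\varpi^j\Lie_X$. All this is compatible with $\Gamma$ and $\alpha$, and taking $\Gamma$-invariants is exact on $p$-primary parts.

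The $\Gamma$-invariant points of the special fibres of $X$ and $Y$ have $p$-parts of the same order. This follows from the argument of Lemma \ref{lem:finite}, applied to the $p$-adic Tate modules of the special fibres. Hence $p^{z_p(\alpha)}$ is the index of $\alpha(\varpi\Lie_X)^\Gamma$ in $(\varpi\Lie_Y)^\Gamma$.

The different of $H$ is $\varpi^{e-1}\O_H$. So the trace pairing identifies the $\ZZ_p$-dual of $(\varpi\Lie_X)^\Gamma$ with $(p^{-1}\omega_X)^\Gamma$. Therefore $\bar z_p(\alpha)$ is the length of
$$\coker(\omega_Y\to\omega_X)^\Gamma$$
over $R\otimes\ZZ_p$.

\emph{Step 2: Breuil-Kisin modules.} Let $W$ be the ring of Witt vectors of the residue field of $H$, and put $\fS=W[[u]]$. It has a Frobenius $\varphi$ with $\varphi(u)=u^p$, and an action of $\Gamma$ with $\gamma(u)=(\gamma\varpi/\varpi)u$.

By \cite[Theorem 1.4.2]{Kisin}, the $p$-divisible group of $X$ over $\O_H$ corresponds contravariantly to a finite free $\fS$-module $\fM_X$ with a semilinear Frobenius $\varphi$. By functoriality $\fM_X$ carries actions of $R$ and $\Gamma$, the latter semilinear; see \cite{CL} for the formalism of descent data. We use three properties, all functorial and $\Gamma$-equivariant.

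(a) $\fM_X/\fS\varphi(\fM_X)\cong\omega_X$. This is the description of the Hodge filtration on $\varphi^*\fM_X/(u^e-p)$, where we note that $u^e-p$ is fixed by $\Gamma$.

(b) Up to a Frobenius twist, $\fM_X/u\fM_X$ is the Dieudonn\'e module of the special fibre.

(c) The $p$-adic completion of $\fM_X[1/u]$ is the \'etale $\varphi$-module attached to the dual of $T_pX$.

The cokernel of the injection $\fM_Y\to\fM_X$ is killed by $p$. It has projective dimension at most one, so it has no $u$-torsion. Let $\fN$ be its submodule of invariants under $\Gal(H/\QQ_p(\varpi))$. By Galois descent and (c), $\fN$ is free of rank $h$ over $\kappa[[u]]$.

Say that an element has degree $a$ if each $\gamma$ in the inertia subgroup of $\Gamma$ multiplies it by $(\gamma\varpi/\varpi)^a$. This defines a $\ZZ/e\ZZ$-grading on $\fN$, in which $u$ has degree one and $\varphi$ multiplies degrees by $p$. By Step 1 and (a),
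$$\bar z_p(\alpha)=\dim_\kappa\bigl(\fN/\kappa[[u]]\varphi(\fN)\bigr)_0,$$
where the subscript denotes the part of degree zero. By (c), $\mathcal D=\fN[1/u]_0$ is an \'etale $\varphi$-module over $\kappa((u^e))$ whose isomorphism class depends only on $M$.

\emph{Step 3: the parity.} Choose a homogeneous basis of $\fN$ and write it as $u^{a_1}y_1,\dots,u^{a_h}y_h$, with $0\leq a_j<e$ and $y_j\in\mathcal D$. Over $\kappa[[u^e]]$, the degree zero part of $\fN$ has the basis $u^{e\lceil a_j/e\rceil}y_j$. The degree zero part of $\kappa[[u]]\varphi(\fN)$ has the basis $u^{e\lceil pa_j/e\rceil}\varphi(y_j)$. Let $c$ be the $u^e$-adic valuation of the determinant of $\varphi$ in the basis $(y_j)$ of $\mathcal D$. Then
$$\bar z_p(\alpha)=c+\sum_{j=1}^h\bigl(\lceil pa_j/e\rceil-\lceil a_j/e\rceil\bigr).$$
A change of basis of $\mathcal D$ changes $c$ by a multiple of $p-1$. So $c$ modulo $2$ depends only on $M$. This finishes the proof if $e=1$.

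Let $e>1$. The $a_j$ are the degrees occurring in $\fN/u\fN$. A generator of $\Phi_p$ has the same characteristic polynomial on the Dieudonn\'e module as on $V_\ell X$. So by (b) every $a_j$ is prime to $e$, and the $j$-th term of the sum is $\lfloor pa_j/e\rfloor$.

Write $p=be\pm1$. Then this term is $ba_j$ in the case of the plus sign, and $ba_j-1$ in the case of the minus sign. Since $be$ is even, either $b$ is even, or $e$ is even and $a_j$ is odd. In both cases $ba_j\equiv b\pmod2$. Therefore
$$\bar z_p(\alpha)\equiv c+h\lfloor p/e\rfloor\pmod2,$$
which depends only on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rm} and Corollary \ref{cor:rm}}

Fix $X_0\in\C$ on which $\O'$ acts. Let $\alpha$ be an isogeny in $\C$ whose kernel $M$ is a simple $\kappa[\Gal_\QQ]$-module. Then $M$ is a composition factor of $X_0[p]$.

The module $X_0[p]$ has a filtration by $\O'$-submodules whose quotients are killed by primes of $\O'$ above $p$. These primes have residue field $\kappa$, so every $\kappa$-subspace of such a quotient is an $\O'$-submodule. Hence $X_0[p]$ has a composition series of $\kappa[\Gal_\QQ]$-modules which is stable under $\O'$. It follows that $M$ is also the kernel of an isogeny $\alpha_0$ between two members of $\C$ on which $\O'$ acts.

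By \eqref{equ:CT} and Lemma \ref{lem:maximal}, the sum $\sum_v\bar z_v(\alpha_0)$ is even. By Proposition \ref{pro:key}, so is $\sum_v\bar z_v(\alpha)$.

Every isogeny in $\C$ is a composite of isogenies like $\alpha$ and one of degree prime to $p$. So \eqref{equ:CT} shows that the parity of $\bar s(X)-\bar t(X)$ is constant on $\C$. It is even for $X_0$, by Lemma \ref{lem:maximal}. For $X=A\otimes R\cong A^f$ we have $\bar s(X)=s(A)$ and $\bar t(X)=t(A)$. This proves the theorem.

For the corollary let $p>(1+\sqrt q)^{2g}$. Then $p\neq q$ and $p-1>2g$. The varieties $A$ and $A^\vee$ acquire good reduction over a totally ramified extension of $\QQ_q$ \cite[\S2]{ST}. So their rational $p$-primary torsion injects into the points of abelian varieties of dimension $g$ over $\FF_q$. By the Weil bound $t(A)=0$, and hence $s(A)$ is even. \qed

\subsection{Appendix. Keil's question and rational isogenies}

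Twisting by a character of order three or four turns real multiplication into imaginary multiplication. The method of Section \ref{sec:surfaces} then applies over $\QQ$.

\begin{pro}\label{pro:hard}
Let $A/\QQ$ be an abelian variety of dimension $g$, of any rank, whose endomorphism algebra is a totally real field of degree $g$. Assume that $A$ has a Galois stable subgroup $M$ of prime order $p\geq5$, with $p\not\equiv11\pmod{12}$. Then there is an abelian variety over $\QQ$ of dimension $2g$ whose Tate-Shafarevich group is finite and has order with odd valuation at $p$.
\end{pro}

\begin{proof}
Choose $r\in\{3,4\}$ dividing $p-1$. Let $\psi$ be a Dirichlet character of order $r$ whose conductor is a prime $\ell\neq p$ of good reduction for $A$. Let $X$ be the twist of $A\otimes\ZZ[\zeta_r]$ by $\psi$. Viewing $\psi$ as a character with values in $\ZZ_p^*$, we have
$$T_pX=(T_pA\otimes\psi)\oplus(T_pA\otimes\psi^{-1}).$$
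Let $\alpha:X\to Y$ be the isogeny with kernel $M\otimes\psi$.

By \cite{Ribet,KW}, $A$ is attached to a cuspidal representation $\pi$ with trivial central character. Looking at $\ell$, we see that $\pi\otimes\psi$ is not isomorphic to its contragredient. Theorem \ref{thm:FH} gives an even quadratic character $\chi_+$ and an odd one $\chi_-$, both locally trivial at $p$, at $\ell$ and at the bad primes of $A$, with $L(\pi\otimes\psi\chi_\pm,1/2)\neq0$.

The $L$-function of $X^{\chi_\pm}$ is the product of the $L$-functions of Galois conjugates of $\pi\otimes\psi\chi_\pm$. So its central value is non-zero \cite{Shimura}. By Kato's theorem \cite[Corollary 14.3]{Kato}, the Mordell-Weil and Tate-Shafarevich groups of $X^{\chi_\pm}$ are finite.

Inertia at $\ell$ shows that $t=0$ for all twists involved. By Lemmas \ref{lem:finite} and \ref{lem:real} we have $z(\alpha^{\chi_+})-z(\alpha^{\chi_-})=\pm1$. So by \eqref{equ:CT} one of the four varieties $X^{\chi_\pm}$, $Y^{\chi_\pm}$ has odd $s$.
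\end{proof}

Consequently, if the list in Question \ref{que:keil} is finite over $\QQ$ in dimension $2g$, then only finitely many primes $p\not\equiv11\pmod{12}$ occur as degrees of rational isogenies of such varieties $A$. For $g=1$ this finiteness is part of Mazur's theorem. For $g\geq2$ it is, as far as we know, open.

\end{document}
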